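\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[On the 3-canonical map of irregular threefolds]{On the 3-canonical map of irregular threefolds with positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\cF{{\mathcal{F}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cP{{\mathcal{P}}}
\newcommand\cQ{{\mathcal{Q}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\hA{{\widehat A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\begin{abstract}
The 3-canonical map of an irregular threefold of general type with $\chi(\omega)>0$ is shown to be birational, unless the Albanese fiber is a surface with $(K^2,p_g)=(1,2)$ or $(2,3)$. The same holds in every dimension when the Albanese fibers have dimension at most two. It fails for $\chi(\omega)=0$.
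\end{abstract}
\maketitle

\section{\bf Introduction}

Let $V$ be a nonsingular complex projective variety of general type. For $P\in\Pic^0(V)$, write $\varphi_{m,P}$ for the map given by $|mK_V+P|$, and put $\varphi_m=\varphi_{m,0}$. If $V$ is irregular, then $\varphi_m$ can be birational only when the $m$-canonical map of the general Albanese fiber is birational. One would like to know for which $m$ there is no other obstruction.

For irregular threefolds, Chen and Hacon \cite{CH2} proved that $\varphi_m$ is birational for $m\geq 7$, and for $m\geq5$ if $\chi(\omega_V)>0$. Chen, Chen and Jiang \cite{CCJ} settled $m=6$ in general, and Chen, Chen, Chen and Jiang \cite{CCCJ} settled $m=5$. Below 5 the fiber matters. Call a surface of general type an {\it $(a,b)$ surface} if its minimal model has $(K^2,p_g)=(a,b)$. The 3-canonical and 4-canonical maps of a $(1,2)$ surface, and the 3-canonical map of a $(2,3)$ surface, have degree 2. We show that, when $\chi(\omega_V)>0$, these surfaces account for all failures down to $m=3$.

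\begin{thm}\label{3K}
Let $V$ be a nonsingular projective irregular threefold of general type with $\chi(\omega_V)>0$. Let $m\geq3$ and $P\in\Pic^0(V)$. Then $\varphi_{m,P}$ is birational, except in the following two cases, where it has degree $2$:
\begin{itemize}
\item[(1)] $m=3$ or $4$, and the general Albanese fiber is a $(1,2)$ surface;
\item[(2)] $m=3$, and the general Albanese fiber is a $(2,3)$ surface.
\end{itemize}
\end{thm}

By Miyaoka's inequality \cite{Mi}, this covers every irregular threefold of general type with a Gorenstein minimal model. The statement is sharp in three respects. Both exceptions occur, as products with a curve of genus $\geq2$. The product of any surface of general type with a curve of genus 2 has non-birational $\varphi_2$. Finally, the hypothesis cannot be relaxed to $\chi(\omega_V)\geq0$: in Example \ref{ex} the 3-canonical map of the fiber is birational, while that of $V$ is not even generically finite.

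Theorem \ref{3K} is a special case of a result in arbitrary dimension. Put $V^0(\omega_X)=\{P\in\Pic^0(X)\mid h^0(K_X+P)>0\}$. A subset of $\Pic^0(X)$ is called {\it generating} if it is not contained in finitely many translates of a proper abelian subvariety.

\begin{thm}\label{main}
Let $X$ be a nonsingular projective irregular variety of general type. Let $X\dashrightarrow S$ be the fibration in the Stein factorization of the Albanese map, with $S$ a nonsingular model. Assume that its general fiber $F$ has dimension at most $2$, and that one of the following holds:
\begin{itemize}
\item[(a)] $m\geq3$ and $V^0(\omega_X)=\Pic^0(X)$;
\item[(b)] $m\geq3$ and $\chi(\omega_S)>0$;
\item[(c)] $m\geq4$ and $V^0(\omega_X)$ is generating.
\end{itemize}
Then, for every $P\in\Pic^0(X)$, the map $\varphi_{m,P}$ is generically finite and
$$\deg\varphi_{m,P}=\deg\Phi_{|mK_F|}.$$
In particular, this holds for all $m\geq3$ if $\chi(\omega_X)>0$.
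\end{thm}

The closest earlier results in higher dimension are the following. If $\dim F=0$, then $\varphi_3$ is birational by \cite{CH1} when $\chi(\omega_X)>0$, and by \cite{JLT} in general. If $\dim F=1$, then $\varphi_4$ is birational \cite{JS}, and so is $\varphi_{3,P}$ when $g(F)=2$ and $P$ is general \cite{Ch}. When $V^0(\omega_X)$ is generating, Jiang \cite{Ji} proved that $\varphi_{5,P}$ is birational if $|3K_F|$ is. He obtained $\varphi_{4,P}$, and $\varphi_{3,P}$ for general $P$, under the stronger assumption that $|K_F|$ is birational. We do not classify the threefolds with $\chi(\omega_V)\leq0$ whose 3-canonical or 4-canonical map fails to be birational.

Different Albanese fibers are separated by multiplying twisted sections, following Chen--Hacon \cite{CH1} and Pareschi--Popa \cite{PP}. The main new point is Proposition \ref{key}, which separates the points of $F$ that $|2K_F|$ identifies. Eigensheaves of an involution were used for this purpose in \cite{CCJ,CCCJ}. Our covers need not be Galois, so we use the trace of canonical forms, as Beauville \cite{Be} did for the canonical map of a surface.

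\section{\bf Proof of the main theorem}

\subsection{Reductions}\label{reduc}
Let $a:X\to A$ be the Albanese map and let $\hA=\Pic^0(A)=\Pic^0(X)$.
\begin{itemize}
\item[(1)] All statements are birational, so we blow up $X$ and $S$ freely. We may thus write $a=s\circ f$, where $f:X\to S$ is a fibration and $s$ is generically finite onto its image.

\item[(2)] We have $\chi(\omega_X)=\sum_{i=0}^2(-1)^i\chi(R^ia_*\omega_X)$, and each $\chi(R^ia_*\omega_X)$ is non-negative by generic vanishing \cite{Ha}. Suppose that $\chi(\omega_X)>0$. If $\chi(a_*\omega_X)>0$, then $V^0(\omega_X)=\hA$. Otherwise $\chi(R^2a_*\omega_X)>0$. In that case $\dim F=2$ and $R^2a_*\omega_X=s_*\omega_S$ by \cite{Ko1}, so $\chi(\omega_S)>0$. Hence the last assertion of Theorem \ref{main} follows from cases (a) and (b).

\item[(3)] Let $F$ be a surface, with minimal model $\sigma:F\to F_0$. We use the following facts (see \cite[Chapter VII]{BHPV} and \cite[\S2.1]{CCCJ}).
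\begin{itemize}
\item For $m\geq3$, the map $\Phi_{|mK_F|}$ is birational, apart from the cases listed in the introduction.
\item The bicanonical map of a $(1,2)$ or $(2,3)$ surface has degree 2.
\item If $p_g(F)>0$, then $|2K_{F_0}|$ is free.
\item If $q(F)>0$, then $K_{F_0}^2\geq2p_g(F)$ \cite{De1}.
\end{itemize}
By the first of these, Theorem \ref{main} implies Theorem \ref{3K}.

\item[(4)] The system $|mK_X+P|$ restricts to a subsystem of $|mK_F|$. So it suffices to show that $\varphi_{m,P}$ is generically finite of degree at most $\deg\Phi_{|mK_F|}$.
\end{itemize}

\subsection{Definitions and lemmas}

\begin{defn}
For a coherent sheaf $\cG$ on $A$, put $V^i(\cG)=\{P\in\hA\mid H^i(\cG\otimes P)\neq0\}$. One calls $\cG$ an $IT^0$ sheaf if $V^i(\cG)=\emptyset$ for all $i>0$, and a $GV$ sheaf if $\operatorname{codim}V^i(\cG)\geq i$ for all $i$.
\end{defn}

A non-zero $IT^0$ sheaf has $h^0(\cG\otimes P)=\chi(\cG)>0$ for every $P$ \cite{Mu}. It is ample \cite{De2}, and each fiber $\cG\otimes k(z)$ is spanned by the images of the spaces $H^0(\cG\otimes P)$, $P\in\hA$ \cite[Proposition 2.13]{PP}. For a non-zero $GV$ sheaf, $V^0$ is non-empty and contains every $V^i$ \cite{Ha}.

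Set $E_m=a_*\omega_X^m$. Then $E_1$ is $GV$ \cite{Ha}. For $m\geq2$ the sheaf $E_m$ is non-zero, and it is $IT^0$ by Kawamata--Viehweg vanishing on the canonical model of $X$. That model exists by \cite{BCHM}, and $a$ factors through it because it has rational singularities. The fiber of $E_m$ at a general point $z\in a(X)$ is the direct sum of the spaces $H^0(F_i,mK_{F_i})$ over the components $F_i$ of $a^{-1}(z)$.

The first lemma is the argument of \cite[Proposition 3.1]{CCCJ}.

\begin{lem}\label{inv}
Let $m\geq2$ and let $\iota$ be a birational involution of $X$ over $S$. If $\varphi_{m,P}\circ\iota=\varphi_{m,P}$ for some $P$, then $\Phi_{|mK_F|}$ is invariant under $\iota|_F$.
\end{lem}
\begin{proof}
The two eigensheaves of $\iota$ on $E_m$ are $IT^0$. If both were non-zero, each would give a non-zero section of $mK_X+P$, and the ratio of these sections would be anti-invariant. So $\iota$ acts on $E_m$, and hence on $H^0(F,mK_F)$, by a scalar.
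\end{proof}

The second lemma is a form of the Kawamata--Shokurov method, relative to $A$.

\begin{lem}\label{jump}
Assume that $\dim F=2$, and let $0\neq\omega\in H^0(K_X+Q)$ with $Q\in\hA$. For every $P\in\hA$, there is a section of $3K_X+P$ whose restriction to a general $F$ does not lie in $\omega|_F\cdot H^0(F,2K_F)$.
\end{lem}
\begin{proof}
We may assume that $X$ maps to its canonical model and that $\operatorname{div}(\omega)$ has simple normal crossing support. Write $K_X=N+R$, where $N$ is the pull-back of the canonical class of the canonical model and $R\geq0$ is exceptional. Then $\operatorname{div}(\omega)=\Delta+R$ with $\Delta\geq0$ and $\Delta\equiv N$.

Call a prime divisor {\it horizontal} if it dominates $S$, and {\it vertical} otherwise. Choose an effective divisor $\Theta$ on $A$ which does not contain $a(X)$, but contains the images of the vertical components of $\Delta+R$. After blowing up over $\Theta$, the divisor $\Delta+R+a^*\Theta$ has simple normal crossing support, and each of its vertical components occurs in $a^*\Theta$. For a small rational $\epsilon>0$, the class $N-\epsilon a^*\Theta$ is nef and big. For rational $c\in[0,1]$, put
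$$D_c=2R+c\Delta+\epsilon a^*\Theta,\qquad L_c=3K_X-\lfloor D_c\rfloor .$$
Since $L_c-K_X-\{D_c\}\equiv(2-c)N-\epsilon a^*\Theta$ is nef and big, the sheaf $a_*\OO_X(L_c)$ is $IT^0$.

The horizontal part of $\lfloor D_c\rfloor$ jumps at finitely many values of $c$, which do not depend on $\epsilon$. Choose $\epsilon$ so that, at these values, no vertical component of $D_c$ has an integral coefficient.

We have $R|_F=K_F-\sigma^*K_{F_0}$. Hence, inside $H^0(F,3K_F)$,
$$H^0(L_0|_F)=H^0(3K_F),\qquad H^0(L_1|_F)=\omega|_F\cdot H^0(2K_F).$$
As $P_3(F)>P_2(F)$, the rank of $a_*\OO_X(L_c)$ drops at one of the above values $c\in(0,1]$. Take $c'<c$ close to $c$. By the choice of $\epsilon$, the divisor $Z=L_{c'}-L_c$ is reduced and all its components are horizontal. The quotient $a_*\OO_X(L_{c'})/a_*\OO_X(L_c)$ is non-zero and $IT^0$, so $h^0(L_{c'}+P)>h^0(L_c+P)$.

Thus some section of $L_{c'}+P$ is non-zero on a component of $Z$. This component is horizontal, so the restriction of the section to a general $F$ does not lie in $H^0(L_c|_F)$. The latter space contains $H^0(L_1|_F)$.
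\end{proof}

\subsection{Multiplication of twisted sections}
Let $L$ be a line bundle on $X$ and let $\cG\subset a_*L$ be a non-zero $IT^0$ subsheaf. Evaluation at a general point $x\in X$ is a non-zero functional $e_x$ on $\cG\otimes k(a(x))$. This defines a rational map $\psi_\cG:X\dashrightarrow\bP(\cG)$ over $A$. Put
$$B_x(\cG)=\{P\in\hA\mid\text{all sections of $\cG\otimes P$ vanish at $x$}\}.$$

\begin{lem}\label{mult}
Assume that $|mK_X-L+P'|\neq\emptyset$ for all $P'\in\hA$, and that $B_x(\cG)$ contains no divisor for general $x$. Then $\psi_\cG$ factors through $\varphi_{m,P}$ for every $P\in\hA$.
\end{lem}
\begin{proof}
Let $x,y$ be points of a sufficiently small dense open subset of $X$ with $\varphi_{m,P}(x)=\varphi_{m,P}(y)$. For general $P'$, some member of $|mK_X-L+P-P'|$ avoids both $x$ and $y$. Multiplying by it, we see that a section of $\cG\otimes P'$ vanishes at $x$ if and only if it vanishes at $y$.

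Let $\cV$ be the Fourier--Mukai transform of $\cG$. It is a vector bundle on $\hA$ with fibers $H^0(\cG\otimes P')$. Let $\cP_z$ be the line bundle on $\hA$ corresponding to $z\in A$. Evaluation gives maps
$$\lambda_x:\cV\to\cP_{a(x)},\qquad\lambda_y:\cV\to\cP_{a(y)},$$
which are surjective in codimension one by hypothesis. Their kernels are saturated and agree generically, so they are equal. Taking double duals of the images, we obtain an isomorphism $\cP_{a(x)}\cong\cP_{a(y)}$ carrying $\lambda_x$ to $\lambda_y$. Thus $a(x)=a(y)$ and $\lambda_y=c\lambda_x$ for a constant $c\neq0$. The functional $e_y-ce_x$ then kills the image of every $H^0(\cG\otimes P')$, so it is zero. Hence $\psi_\cG(x)=\psi_\cG(y)$.
\end{proof}

\subsection{The trace map}
The map $\psi_{E_2}$ is the relative bicanonical map. It separates general fibers of $f$ and restricts to $\Phi_{|2K_F|}$ on each of them.

\begin{prop}\label{key}
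Assume that $F$ is a surface with $p_g(F)>0$, and that it is neither a $(1,2)$ nor a $(2,3)$ surface. Let $P\in\hA$, and let $h:X\dashrightarrow W$ be a dominant rational map through which both $\psi_{E_2}$ and $\varphi_{3,P}$ factor. Then $h$ is birational.
\end{prop}
\begin{proof}
Since $|2K_{F_0}|$ is free, $h$ is generically finite, say of degree $\delta$. Suppose that $\delta>1$. We may assume that $W$ is nonsingular and that the maps $h$, $W\to S$ and $W\to\bP(E_2)$ are morphisms. Let $w:W\to A$ be the induced map, and let $\Sigma=h(F)$ be the general fiber of $W\to S$. Then $F\to\Sigma$ has degree $\delta$. As $\Phi_{|3K_F|}$ is birational, Lemma \ref{inv} gives:
\begin{quote}
$(*)$ $X$ has no non-trivial birational involution over $W$.
\end{quote}
In particular $\delta\geq3$.
\medskip

{\it Step 1}. Splitting by the trace.

Let $H$ be the pull-back of $\OO_{\bP(E_2)}(1)$ to $W$. It is nef and big because $E_2$ is ample. Moreover $h^*H\leq2K_X$ and $h^*H|_F=2\sigma^*K_{F_0}$. Hence $a_*\OO_X(K_X+h^*H)$ is an $IT^0$ subsheaf of $E_3$ which agrees with $E_3$ generically. The trace gives a splitting $h_*\omega_X=\omega_W\oplus\cQ$, and so
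$$a_*\OO_X(K_X+h^*H)=w_*(\omega_W(H))\oplus w_*(\cQ(H)).$$
Both summands are $IT^0$. If both were non-zero, they would give two sections of $3K_X+P$ which are linearly independent over $\bC(W)$. This is impossible, since $\varphi_{3,P}$ factors through $h$. If the second summand were zero, then $\Phi_{|3K_F|}$ would factor through $F\to\Sigma$. So the first summand is zero. Writing $H$ also for $H|_\Sigma$, we conclude that
$$H^0(\Sigma,K_\Sigma+H)=0.$$

{\it Step 2}. The structure of $\Sigma$.

Put $K^2=K_{F_0}^2$, $d=H^2$ and $r=P_2(F)$. The system $|H|$ is free, and
\begin{equation}\label{num}
\delta d=4K^2,\qquad h^0(\Sigma,H)=r=K^2+\chi(\OO_F)\geq K^2+1.
\end{equation}
A general curve $C\in|H|$ is nonsingular and irreducible. Since $H^0(K_\Sigma+H)=H^1(K_\Sigma+H)=0$, the adjunction sequence gives $p_g(\Sigma)=0$ and $g(C)=q(\Sigma)$.

Suppose that $q(\Sigma)>0$. Then the Albanese map of $\Sigma$ is a fibration over a curve of genus $g(C)$, and $C$ is \'etale over this curve. The preimage of $C$ in any connected finite \'etale cover of $\Sigma$ is nef and big, hence connected. So $C$ is a section, and a general Albanese fiber $\ell$ satisfies $H\cdot\ell=1$. In this case $r\leq1+h^0(C,H|_C)\leq d+1$.

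Suppose that $q(\Sigma)=0$. Then $C\cong\bP^1$ and $r=d+2$. The system $|H|$ maps $\Sigma$ birationally onto a surface $Y\subset\bP^{d+1}$ of degree $d$, which is the bicanonical image of $F$. By del Pezzo's classification, $Y$ is a plane, a quadric, the Veronese surface, or a rational normal scroll (possibly a cone) of degree $d\geq3$. In the last case $Y$ has a unique covering family of lines, and we let $\ell\subset\Sigma$ be the strict transform of a general one.
\medskip

{\it Step 3}. The ruled cases.

Assume that $q(\Sigma)>0$, or that $Y$ is a scroll of degree $d\geq3$. Let $G\subset F_0$ be the image of the sum of the curves in $F$ which dominate $\ell$. Then $2K_{F_0}\cdot G=\delta$, so $\delta$ is even and $\delta\geq4$. By (\ref{num}), we have $\delta\leq4$ if $q(\Sigma)>0$, and $\delta\leq4(d+1)/d<6$ otherwise. Therefore
$$\delta=4,\qquad K^2=d,\qquad K_{F_0}\cdot G=2.$$
Let $G_0$ be a component of $G$. It moves in a covering family, so $G_0^2\geq0$ and $K_{F_0}\cdot G_0\in\{1,2\}$. These two numbers have the same parity. If $q(\Sigma)>0$, then $G_0$ is a general fiber of a fibration of $F_0$, so $G_0^2=0$. If $q(\Sigma)=0$, the Hodge index theorem gives $G_0^2\leq(K_{F_0}\cdot G_0)^2/3$, and parity again forces $G_0^2=0$. Hence $G=G_0$ is the general fiber of a genus 2 fibration.

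The map $G\to\ell$ is given by sections of $2K_G$, so it is invariant under the hyperelliptic involution of $G$. This yields an involution of $F$ over $\Sigma$. The ruling of $\Sigma$ is canonically determined. So the same construction on the geometric generic fiber of $f$ is Galois invariant, and it defines a birational involution of $X$ over $W$. This contradicts $(*)$.
\medskip

{\it Step 4}. The plane, the quadrics and the Veronese surface.

Here $r=3$, $4$ and $6$ respectively. Let $\psi:F_c\to Y$ be the bicanonical map of the canonical model of $F$. It is a finite morphism onto a normal surface. Since $E_1$ is a non-zero $GV$ sheaf, there is a non-zero $\omega\in H^0(K_X+Q)$ for some $Q\in\hA$. Let $D$ be its divisor on $F_c$.

The space $H^0(3K_X+P)$ contains the non-zero subspace $\omega\cdot H^0(2K_X+P-Q)$, and all ratios of its elements lie in $\bC(W)$. So the restriction to $F$ of any section of $3K_X+P$ has the form $\omega\cdot\psi^*u$, where $u$ is a rational section of $\OO_Y(1)$. Since $\psi$ is finite, the polar divisor $\Gamma$ of $u$ satisfies $\psi^*\Gamma\leq D$. By Lemma \ref{jump}, we can choose the section so that $\Gamma\neq0$. Then
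$$p_g(F)\geq h^0(Y,\OO_Y(\Gamma))\geq
\begin{cases}2&\text{if } r=4,\\ 3&\text{if } r=3\text{ or }6.\end{cases}$$
If $q(F)>0$, then $r\geq K^2+1\geq2p_g(F)+1$, which is impossible. So $q(F)=0$ and $r=K^2+1+p_g(F)$. For $r=4$, this makes $F$ a $(1,2)$ surface. For $r=3$ or $6$, Noether's inequality gives $K^2\geq2$, so $r=6$ and $F$ is a $(2,3)$ surface. Both cases were excluded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $m$ and $P$, and write $\varphi=\varphi_{m,P}$. Steps 1 and 2 treat cases (a) and (c). Steps 3--5 treat case (b).
\medskip

{\it Step 1}. In cases (a) and (c), $\psi_{E_2}$ factors through $\varphi$.

We apply Lemma \ref{mult} with $L=2K_X$ and $\cG=E_2$. In both cases $|(m-2)K_X+P'|\neq\emptyset$ for all $P'$. For the second hypothesis we use an argument of Tirabassi (see \cite[\S5]{JS}).

By \cite{GL}, $V^0(\omega_X)$ is a finite union of translates $Q_i+T_i$ of abelian subvarieties. By assumption $\sum T_i=\hA$. A general point $x$ is not a base point of $|K_X+Q|$ for $Q$ in a dense open subset $U_i\subset Q_i+T_i$. Hence $B_x(E_2)$ is disjoint from $U_i+U_i=2Q_i+T_i$. A prime divisor which misses a translate of $T_i$ is invariant under $T_i$. No divisor is invariant under all the $T_i$, so $B_x(E_2)$ contains no divisor.
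\medskip

{\it Step 2}. Conclusion in cases (a) and (c).

Suppose that $\dim F\leq1$, or that $F$ is a $(1,2)$ or $(2,3)$ surface. Then $\psi_{E_2}$ is generically finite of degree at most 2, and so is $\varphi$. If $\deg\varphi=2$, its covering involution is defined over $S$, and Lemma \ref{inv} gives $\deg\Phi_{|mK_F|}\geq2$, as required.

In the remaining case, choose $Q\in V^0(\omega_X)$. Its existence shows that $p_g(F)>0$. It also shows that $\varphi_{3,P-(m-3)Q}$ factors through $\varphi$. By Step 1 and Proposition \ref{key}, $\varphi$ is birational.
\medskip

{\it Step 3}. Two auxiliary sheaves in case (b).

Assume from now on that $\chi(\omega_S)>0$. By generic vanishing, $|K_S+P'|\neq\emptyset$ for all $P'\in\hA$. After blowing up $S$, the image of
$$\bigoplus_{P'\in\hA}H^0(K_S+P')\otimes P'^{-1}\longrightarrow\omega_S$$
is a line bundle $M$. It is nef, and $H^0(M+P')=H^0(K_S+P')$ for all $P'$.

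The bundle $M$ is also big. Otherwise $\Phi_{|2M|}$ contracts a curve $C$ through a general point of $S$. For general $P'$ and general $D_{\pm P'}\in|M\pm P'|$, the divisors $D_{P'}+D_{-P'}$ then all pull back to the same divisor on the normalization of $C$. So the pull-back of $P'$ takes only finitely many values. This means that $s$ contracts $C$, which is absurd. In particular, $S$ is of general type.

By the work of Berndtsson--P\u aun and P\u aun--Takayama (see \cite[Theorems 21.1 and 27.1]{HPS}), $\omega_{X/S}^{m-1}$ carries a semi-positive singular metric, with multiplier ideal $\mathcal J$, such that $\cF=f_*(\omega_{X/S}^m\otimes\mathcal J)$ has the following two properties:
\begin{itemize}
\item[i.] $\cF$ agrees with $f_*\omega_{X/S}^m$ generically;
\item[ii.] $\det\cF$ is pseudo-effective.
\end{itemize}
We also have:
\begin{itemize}
\item[iii.] $H^i(S,\cF\otimes\omega_S\otimes N)=0$ for $i>0$ and every nef and big line bundle $N$, and likewise on finite \'etale covers of $S$.
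\end{itemize}
Indeed, write $N$ as the sum of an ample $\mathbb Q$-divisor and a very small effective one. The latter does not change $\mathcal J$, by strong openness \cite{GZ}. So iii is the Koll\'ar--Nadel vanishing theorem \cite[Theorem D]{FM}. Put
$$\cG_0=s_*(\cF\otimes\omega_S),\qquad\cG=s_*(\cF\otimes\omega_S\otimes M).$$
Pull-backs of ample line bundles by $s$ are nef and big. Hence iii shows that the corresponding higher direct images vanish and that $\cG$ is $IT^0$. By Hacon's criterion \cite{Ha}, it also shows that $\cG_0$ is $GV$.
\medskip

{\it Step 4}. The set $V^0(\cG_0)$ is generating.

Suppose that it lies in finitely many translates of an abelian subvariety $T\neq\hA$. Let $B\subset A$ be the abelian subvariety dual to $\hA/T$, so that $\dim B>0$. The Fourier--Mukai transform of $\cG_0$ is supported on $V^0(\cG_0)$. Up to a shift and a twist, the transform exchanges derived restriction to a translate $B_z=z+B$ with push-forward along $\hA\to\hA/T$ \cite{Mu}. Thus the derived restriction of $\cG_0$ to $B_z$ has a transform with finite support. By \cite[Example 3.2]{Mu}, its cohomology sheaves are homogeneous vector bundles. In particular, $\cG_0|_{B_z}$ is a vector bundle with $c_1\equiv0$.

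Take $z\in s(S)$ very general and put $S_z=s^{-1}(B_z)$. This is nonsingular, and its components are of general type. By generic base change, $\cG_0|_{B_z}=s_*(\cF|_{S_z}\otimes\omega_{S_z})\neq0$. So $S_z\to B_z$ is surjective and generically finite. Grothendieck--Riemann--Roch gives
$$c_1(\cG_0|_{B_z})\equiv s_*\Big(c_1(\cF)|_{S_z}+\tfrac12\operatorname{rk}(\cF)\,K_{S_z}\Big).$$
By ii the right-hand side is big, a contradiction.
\medskip

{\it Step 5}. Conclusion in case (b).

Let $x\in X$ be general, and suppose that $B_x(\cG)$ contains a prime divisor $D$. The set of those $P'$ for which $f(x)$ is a base point of $|M+P'|$ lies in a proper closed subset $Z\subset\hA$.

Let $\Lambda$ be an irreducible component of $V^0(\cG_0)$. For general $Q\in\Lambda$, some section of $\cG_0\otimes Q$ does not vanish at $x$. Its product with a section of $M+P'-Q$ is a section of $\cG\otimes P'$. It follows that $D-Q\subset Z$. Since $Z$ contains only finitely many prime divisors, $D-Q$ does not depend on $Q\in\Lambda$. So every $\Lambda$ lies in a translate of the identity component of the stabilizer of $D$. This contradicts Step 4.

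Now $\cG\subset a_*L$, where $L=mK_X-f^*((m-1)K_S-M)$. We have $mK_X-L\geq(m-2)f^*K_S$, and the latter is effective after every twist because $m\geq3$. By Lemma \ref{mult}, $\psi_\cG$ factors through $\varphi$. By i, the map $\psi_\cG$ separates general fibers of $f$ and restricts to $\Phi_{|mK_F|}$ on each of them. Hence $\varphi$ is generically finite of degree at most $\deg\Phi_{|mK_F|}$. Theorems \ref{main} and \ref{3K} follow.\qed

\begin{exmp}\label{ex}
We construct a threefold $V$ of general type with $q(V)=1$ and $\chi(\omega_V)=0$, whose Albanese fiber is a $(2,0)$ surface, and for which $h^0(3K_V+P)\leq3$ for all $P$. Thus $\Phi_{|3K_F|}$ is birational, while no $\varphi_{3,P}$ is generically finite.

Let $E'$ be an elliptic curve with a point $\eta$ of order 7, and put $E=E'/\langle\eta\rangle$. For $i\in\bZ/7$, let $M_i$ be the degree one line bundle of the point $i\eta$. Let $U$ be the pull-back to $E'$ of a stable bundle of rank 3 and degree 1 on $E$. It is semistable of degree 7, hence stable. Since $\chi(U\otimes M_0^{-2})=1$, there is a non-zero map $u_0:M_0^2\to U$. Let $u_i:M_i^2\to U$ be its translates.

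Subsheaves of $U$ of ranks 1 and 2 have degrees at most 2 and 4, and the $M_i^2$ are pairwise non-isomorphic. So any two of the $u_i$ span a saturated subsheaf $M_i^2\oplus M_j^2$, which contains the image of no third one. Each minor $[ijk]=u_i\wedge u_j\wedge u_k$ with distinct indices is therefore a non-zero section of a line bundle of degree one. Its zero is $p-2(i+j+k)\eta$, for a fixed point $p\in E'$. In particular, $u:\bigoplus M_i^2\to U$ is surjective, and its kernel has rank 4 and degree 7.

Let $x_i$ be the coordinates on $\bP(\bigoplus M_i)$. Let $Y$ be the preimage of $\bP(U)$ under the squaring map $\bP(\bigoplus M_i)\to\bP(\bigoplus M_i^2)$. Then $Y\to E'$ is a flat family of complete intersections of four quadrics in $\bP^6$. Its general fiber is nonsingular, since the seven lines $u_i=0$ in $\bP^2$ are in general position. So $Y$ is integral and Gorenstein. By adjunction, $\omega_Y$ is $\OO_Y(1)$ twisted by a line bundle of degree $7-7=0$ on $E'$.

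Let $\zeta$ generate $\bF_8^*$, and let $v\in\bF_8$ act by $x_i\mapsto(-1)^{\operatorname{Tr}(\zeta^iv)}x_i$. Together with translation by $\eta$, this gives an action of $G=\bF_8\rtimes\bZ/7$ on $Y$. Let $V$ be a resolution of $Y/G$. A non-zero $v$ changes exactly four signs, and no three coordinates vanish together on a general fiber of $Y$. So $\bF_8$ acts freely on that fiber. The general fiber $F$ of $V\to E$ is thus a classical Campedelli surface, with $K_F^2=2$ and $p_g=q=0$. It follows that $q(V)=1$ and $\chi(\omega_V)=0$.

The bicanonical map of $F$ is branched along the seven lines. Their projective invariant
$$\frac{[012]\,[034]}{[013]\,[024]}$$
is a non-constant function on $E'$, because $\{3,7\}\neq\{4,6\}$ modulo 7. Hence $V\to E$ has maximal variation, and $V$ is of general type by \cite{Ko2}.

Finally, $H^0(3K_V+P)$ injects into $H^0(Y,\omega_Y^3\otimes P)^G$. The group $\bF_8$ fixes the four quadrics and acts on the coordinates with determinant one. So the $\bF_8$-invariant part of the direct image of $\omega_Y^3$ on $E'$ has as a basis the seven monomials $x_ix_jx_k$ with $\zeta^i+\zeta^j+\zeta^k=0$. It is a direct sum of seven line bundles of degree 3, which $\bZ/7$ permutes transitively. Therefore $h^0(3K_V+P)\leq3$.
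\end{exmp}

\end{document}
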